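\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\OOO{{\mathcal O}}
\def\fl{{\mathfrak l}}
\def\Cl{{\rm Cl}}
\def\GL{{\rm GL}}
\def\div{{\rm div}}
\def\lcm{{\rm lcm}}
\def\V{{\rm V}}

\title[Divisor class groups of trinomial varieties]%
{Divisor class groups of trinomial varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
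We give a short proof of Wrobel's description of the
divisor class groups of trinomial varieties, including
the criteria for factoriality and finite generation.
It uses the localization sequence and the Hurwitz formula
instead of Cox rings.
The argument also determines the divisor class group
in the non-rational case.
\end{abstract}

\maketitle

\section{Introduction}

The topic of this note is the divisor class group $\Cl(X)$
of a complex \emph{trinomial variety}~$X$.
Such a variety is built from monomials
$T_i^{l_i} = T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}}$,
$i = 0, \ldots, r$, in disjoint sets of variables
by imposing $r-1$ linear relations, each involving three
of the monomials; see Construction~\ref{constr:X}.
The Pham-Brieskorn surfaces are the basic examples.
Certain trinomial hypersurfaces are covered by the results
of Lang, Scheja and Storch, and Singh and Spiroff on
equations $z^n = g$; see~\cite{SiSp} and the references there.
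The general answer is due to Wrobel~\cite{Wr}.

To state it, write $\fl_i := \gcd(l_{i1}, \ldots, l_{in_i})$.
Following~\cite{Wr}, we say that $X$ is \emph{adjusted}
if $n_il_{ij} > 1$ for all $i,j$,
the number $\gcd(\fl_0,\fl_1)$ is the largest of the
$\gcd(\fl_i,\fl_k)$ with $i<k$, and
$\gcd(\fl_0,\fl_1) \ge \ldots \ge \gcd(\fl_0,\fl_r)$.
Eliminating linear variables and renumbering turns any
trinomial variety into an adjusted one or an affine space.
Put
$$
c(0) := \gcd(\fl_1,\fl_2),
\qquad
c(1) := \gcd(\fl_0,\fl_2),
\qquad
c(2) := \gcd(\fl_0,\fl_1),
$$
$$
c(i) := \frac{c(0)c(1)c(2)}{\gcd(\fl_0,\fl_1,\fl_2)}
\quad \text{for } i \ge 3,
\qquad\qquad
\tilde n := \sum_{i=0}^r (c(i)-1)(n_i-1).
$$

\begin{theorem}[{\cite[Thm.~1.1]{Wr}}]
\label{thm:main}
For an adjusted trinomial variety $X$, the following holds.
\begin{enumerate}
\item[(i)]
We have $\Cl(X) = 0$ if and only if
$\fl_0, \ldots, \fl_r$ are pairwise coprime.
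\item[(ii)]
Suppose $c := \gcd(\fl_0,\fl_1) > 1$ and
$\gcd(\fl_i,\fl_k) = 1$ for all $i<k$ with $k \ge 2$. Then
$$
\Cl(X)
\ \cong \
(\ZZ/\fl_2\ZZ)^{c-1} \times \dots \times (\ZZ/\fl_r\ZZ)^{c-1}
\times \ZZ^{\tilde n}.
$$
\item[(iii)]
Suppose
$\gcd(\fl_0,\fl_1) = \gcd(\fl_0,\fl_2) = \gcd(\fl_1,\fl_2) = 2$
and $\gcd(\fl_i,\fl_k) = 1$ for all $i<k$ with $k \ge 3$. Then
$$
\Cl(X)
\ \cong \
\ZZ/(\fl_0\fl_1\fl_2/4)\ZZ \times
(\ZZ/\fl_3\ZZ)^{3} \times \dots \times (\ZZ/\fl_r\ZZ)^{3}
\times \ZZ^{\tilde n}.
$$
\item[(iv)]
In all remaining cases, $\Cl(X)$ is not finitely generated.
\end{enumerate}
\end{theorem}

The proof in~\cite{Wr}, the only one we are aware of,
takes~(i) from the factoriality criterion of Hausen and
Herppich~\cite{HaHe} and~(iv) from the rationality criterion
of Arzhantsev, Braun, Hausen and Wrobel~\cite[Cor.~5.8]{ArBrHaWr}.
For~(ii) and~(iii), it starts with the Cox ring of~$X$,
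which was computed in~\cite[Prop.~2.6]{HaWr2} on the basis
of~\cite{ArBrHaWr,HaSu}.
It then bounds $\Cl(X)$ from both sides by means of
determinantal divisors, and in~(iii) it needs a further
argument showing that a certain divisor is not principal.

Our proof, given in Section~\ref{sec:proof}, uses none of
these results and treats the four assertions together.
The open subset of $X$ where no variable vanishes is the
product of a torus and a punctured curve.
If the curve has positive genus, then $\Cl(X)$ is uncountable.
If it has genus zero, then the localization sequence
gives generators and \emph{all} relations of $\Cl(X)$,
so no estimates are needed.
The Hurwitz formula tells us when the genus is zero
and, in that case, how many generators there are.
Apart from textbook material, we only quote that
$X$ is an irreducible normal variety of the expected dimension.

The ingredients have predecessors.
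The curve and its genus appear in~\cite[Thm.~5.3]{ArBrHaWr},
where they lead to the rationality criterion.
We construct the curve from the image of a lattice
map, a device of Altmann and Hausen~\cite[Sec.~11]{AlHa}
that Kruglov~\cite{Kr} used to find the polyhedral divisors of
trinomial hypersurfaces.
Computing class groups by localization goes back to Nagata,
and the presentation~\eqref{eq:pres} is an instance of the
one given by Petersen and S\"u\ss~\cite[Sec.~3]{PeSu}
for varieties with torus action in terms of polyhedral divisors.
Our contribution is to obtain this presentation and the
ramification of the curve directly from one monomial
formula, \eqref{eq:chart} below, and to deduce the whole
theorem from them.

In Section~\ref{sec:app}, which is not needed for
Theorem~\ref{thm:main}, we recover the rationality criterion
and determine the group $\Cl(X)$ in Case~(iv).

\tableofcontents

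\section{Background on trinomial and toric varieties}
\label{sec:background}

Here we fix the notation for trinomial varieties,
which are defined as in~\cite[Constr.~2.1]{Wr},
and list the standard facts entering the proof.

\begin{construction}
\label{constr:X}
Take integers $r \ge 2$, $m \ge 0$ and $n_0, \ldots, n_r \ge 1$,
vectors $l_i \in \ZZ_{>0}^{n_i}$ and pairwise linearly
independent vectors $a_0, \ldots, a_r \in \CC^2$.
Let $n := n_0 + \ldots + n_r$ and give $\CC^{n+m}$ the
coordinates $T_{ij}$ and $S_1, \ldots, S_m$.
The associated \emph{trinomial variety} $X \subseteq \CC^{n+m}$
is defined by
$$
\det
\left[
\begin{array}{lll}
T_i^{l_i} & T_{i+1}^{l_{i+1}} & T_{i+2}^{l_{i+2}}
\\
a_i & a_{i+1} & a_{i+2}
\end{array}
\right]
\ = \ 0,
\qquad
i = 0, \ldots, r-2.
$$
The factor ring by these polynomials is a normal domain
of dimension $n+m-r+1$; see~\cite[Thm.~1.2]{HaWr}.

Replacing each $T_i^{l_i}$ with a homogeneous coordinate $y_i$,
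we obtain the equations of a line $L \subseteq \PP^r$,
the projectivized row space of the matrix $(a_0, \ldots, a_r)$.
It meets each hyperplane $\V(y_i)$ transversally in a
point $p_i$, and $p_0, \ldots, p_r$ are distinct because
the $a_i$ are pairwise independent.
\end{construction}

The variables $S_k$ only contribute a factor $\CC^m$,
which affects neither the divisor class group nor the
arguments below. So we assume $m=0$ from now on.

\begin{remark}
\label{rem:loc}
Let $Y$ be an irreducible normal variety, $U \subseteq Y$ a non-empty
open set and $D_1, \ldots, D_k$ the prime divisors of $Y$
contained in $Y \setminus U$.
Then we have the exact \emph{localization sequence}
$$
\OOO(U)^*
\ \xrightarrow{\ \div\ } \
\ZZ D_1 \oplus \ldots \oplus \ZZ D_k
\ \longrightarrow \
\Cl(Y)
\ \longrightarrow \
\Cl(U)
\ \longrightarrow \
0,
$$
and pullback identifies $\Cl(Y)$ with $\Cl(Y \times (\CC^*)^d)$;
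see~\cite[Props.~II.6.5, II.6.6]{Ha}.
The units on $Y \times (\CC^*)^d$ are the products of a unit
on $Y$ and a Laurent monomial.
\end{remark}

\begin{remark}
\label{rem:codim}
Let $X' \subseteq X$ be the set of points with at most
one vanishing coordinate.
Then $X \setminus X'$ has codimension at least two, and hence
$\Cl(X) = \Cl(X')$.
Indeed, if two of the monomials $T_i^{l_i}$ vanish at a
point of $X$, then all of them do, and this locus has
dimension $n-r-1 = \dim(X)-2$.
For $j \ne j'$, the equations of the divisor $\V(X;T_{ij})$
do not involve $T_{ij'}$, so $\V(X;T_{ij},T_{ij'})$ has
codimension two as well.
\end{remark}

\begin{remark}
\label{rem:toric}
We only need toric varieties whose maximal cones are rays;
see~\cite[Chap.~3]{CoLiSch}.
Such a variety is given by a lattice $N$ and finitely many
primitive vectors $v \in N$.
It is the disjoint union of the torus $\TT_N := N \otimes \CC^*$
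and one divisor $O_v = \TT_{N/\ZZ v}$ for each $v$.
Extending $v$ to a basis of $N$ gives an open chart
$\TT_N \cup O_v \cong \CC \times O_v$, in which $O_v$ is the
zero set of the first coordinate.

A lattice map $N \to \tilde N$ that sends each $v$ to a
positive multiple $b \tilde v$ of one of the given vectors
of $\tilde N$ induces a morphism of the toric varieties.
In the charts, it reads
\begin{equation}
\label{eq:chart}
\CC \times O_v \ \to \ \CC \times O_{\tilde v},
\qquad
(s,t) \ \mapsto \ (s^b \chi(t), \, \psi(t)),
\end{equation}
where $\chi$ is a character and $\psi$ is induced by
$N/\ZZ v \to \tilde N/\ZZ \tilde v$.
A surjection of lattices splits, so it induces the
projection of a product of two tori onto one factor.
An inclusion of finite index $\delta$ induces a finite
\'etale map of tori of degree~$\delta$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

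We first map $X'$ to a curve $C$ covering the line $L$.
Proposition~\ref{prop:pres} then describes $\Cl(X)$,
and Lemma~\ref{lem:genus} decides when $C$ has genus zero.
Everything is expressed through the integers
$$
b_i
\ := \
\gcd\bigl(\fl_i, \, \lcm(\fl_k; \ k \ne i)\bigr)
\ = \
\lcm\bigl(\gcd(\fl_i,\fl_k); \ k \ne i\bigr),
\qquad
\mu_i \ := \ \fl_i/b_i.
$$
The second expression for $b_i$ shows that
$\gcd(b_i,b_k) = \gcd(\fl_i,\fl_k)$ for $i \ne k$
and that each $b_i$ divides the least common multiple
of the other $b_k$.

\begin{construction}
\label{constr:C}
Let $Z \subseteq \CC^n$ and $W \subseteq \PP^r$ be the sets of
points with at most one vanishing coordinate.
These are the toric varieties given by the canonical basis
vectors $e_{ij} \in \ZZ^n$ and by the classes
$v_0, \ldots, v_r \in N := \ZZ^{r+1}/\ZZ(1,\ldots,1)$
of the canonical basis vectors, respectively.
The morphism
$$
Z \ \to \ W,
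\qquad
T \ \mapsto \ [T_0^{l_0} : \ldots : T_r^{l_r}]
$$
comes from the lattice map $e_{ij} \mapsto l_{ij}v_i$.
Its image $N' := \ZZ\fl_0v_0 + \ldots + \ZZ\fl_rv_r$
has finite index $\delta$ in $N$.
For $a \in \ZZ$, we have $av_i \in N'$ if and only if there is
an integer~$u$ with $\fl_i \mid a+u$ and $\fl_k \mid u$ for all
$k \ne i$, that is, if and only if $b_i \mid a$.
Thus the vectors $b_iv_i$ are primitive in $N'$.
They define a toric variety $W'$, and our morphism factors as
$$
Z \ \xrightarrow{\ \pi \ } \ W' \ \xrightarrow{\ q \ } \ W.
$$
Note that $L \subseteq W$.
Let $C := q^{-1}(L)$ be the scheme-theoretic preimage.
Then $X' = X \cap Z$ equals $\pi^{-1}(C)$ as a scheme.
Let $F_i \subseteq C$ be the set of points over $p_i$, and put
$$
F := F_0 \cup \ldots \cup F_r,
\qquad
C^\circ := C \setminus F,
\qquad
U := \pi^{-1}(C^\circ) = X \cap (\CC^*)^n.
$$
\end{construction}

\begin{lemma}
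\label{lem:geom}
In the situation of Construction~\ref{constr:C}, the following holds.
\begin{enumerate}
\item[(i)]
The map $\pi$ and $n-r$ Laurent monomials in the $T_{ij}$
define an isomorphism $U \cong C^\circ \times (\CC^*)^{n-r}$.
\item[(ii)]
$C$ is a smooth irreducible projective curve.
The map $q \colon C \to L$ has degree~$\delta$,
is unramified on $C^\circ$ and has ramification index $b_i$
at each point of $F_i$.
In particular, $|F_i| = \delta/b_i$.
\item[(iii)]
$X' \setminus U$ is the disjoint union of the prime divisors
$D_{j,p} := \V(X';T_{ij}) \cap \pi^{-1}(p)$,
where $0 \le i \le r$, $p \in F_i$ and $1 \le j \le n_i$.
On $X'$, we have
$$
\div(T_{ij}) \ = \ \sum_{p \in F_i} D_{j,p},
\qquad\qquad
\pi^*p \ = \ \sum_{j=1}^{n_i} \frac{l_{ij}}{b_i} D_{j,p}
\quad \text{for } p \in F_i.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ZZ^n \to N'$ is surjective, we have
$(\CC^*)^n \cong \TT_{N'} \times (\CC^*)^{n-r}$ with
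$\pi$ as the first projection. This gives~(i).

For~(ii), write $O_i \subseteq W'$ for the divisor belonging to $b_iv_i$.
Over the $i$-th chart of~$W$, the map $q$ has the
form~\eqref{eq:chart} with $b = b_i$.
Here $\psi$ is finite \'etale, because
$N'/\ZZ b_iv_i \to N/\ZZ v_i$ is an inclusion of finite index.
So $q$ is finite and $C$ is projective.
Over the torus, $q$ is \'etale of degree $\delta$.
Near a point $p \in F_i$, take the analytic coordinates
$\sigma := s\chi(t)^{1/b_i}$ and $\tau := \psi(t)$ on $W'$.
Then $q(\sigma,\tau) = (\sigma^{b_i},\tau)$.
Being transversal to $\V(y_i)$, the line $L$ is near $p_i$
the graph of a holomorphic map $\gamma$ of the first coordinate.
Hence $C$ is given near $p$ by
$$
\tau \ = \ \gamma(\sigma^{b_i}).
$$
Thus $C$ is a smooth curve at $p$ with local parameter $\sigma$,
or equally $s$, and the ramification index is $b_i$.
Finally, $C$ is irreducible because its dense subset
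$C^\circ = \pi(U)$~is.

For~(iii), consider the divisor $O_{ij} := \V(Z;T_{ij})$.
The lattice map $\ZZ^n/\ZZ e_{ij} \to N'/\ZZ b_iv_i$ is surjective,
so $\pi \colon O_{ij} \to O_i$ is a projection with
fiber $(\CC^*)^{n-r}$.
The zero scheme of $T_{ij}$ on $X'$ is the preimage of
$C \cap O_i$ under this projection.
As $s$ is a local parameter, $C \cap O_i$ is the reduced set $F_i$.
So the zero scheme is reduced, with irreducible components
$D_{j,p} \cong (\CC^*)^{n-r}$, where $p \in F_i$.
It remains to compute $\pi^*p$.
By~\eqref{eq:chart}, on the chart containing $O_{ij}$ the local
parameter $s$ pulls back to $T_{ij}^{l_{ij}/b_i}$ times a unit,
which gives the stated multiplicities.
\end{proof}

\begin{proposition}
\label{prop:pres}
If $C$ has positive genus, then $\Cl(X)$ is uncountable.
If $C$ has genus zero, then
$$
\Cl(X) \ \cong \ G \times \ZZ^{\rho},
\qquad
\rho \ := \ \sum_{i=0}^r (|F_i|-1)(n_i-1),
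$$
where $G$ is the abelian group with generators $h$ and $x_p$,
$p \in F$, and defining relations
$$
\mu_i x_p \ = \ h \quad (p \in F_i),
\qquad\qquad
\sum_{p \in F_i} x_p \ = \ 0,
\qquad\qquad
i = 0, \ldots, r.
$$
\end{proposition}

\begin{proof}
We apply the localization sequence to $U \subseteq X'$.
By Lemma~\ref{lem:geom}~(i), the group $\Cl(X) = \Cl(X')$
maps onto $\Cl(U) \cong \Cl(C^\circ)$, which is the quotient
of $\Cl(C)$ by a finitely generated subgroup.
On a curve of positive genus, no two points are linearly
equivalent. So in this case all these groups are uncountable.

Now let $C \cong \PP^1$. Then $\Cl(U) = 0$.
The group $\OOO(U)^*$ is generated by the $T_{ij}$ and the
units on $C^\circ$, and the divisors of the latter on $C$ are
precisely the divisors of degree zero supported in $F$.
Hence $\Cl(X)$ is generated by the $D_{j,p}$, and the defining
relations say that each $\div(T_{ij})$ is zero and that
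all $\pi^*p$, $p \in F$, have the same class $h$.
For $p \in F_i$, let $D_p$ be the column with entries
$D_{1,p}, \ldots, D_{n_i,p}$.
By Lemma~\ref{lem:geom}~(iii), the relations are
\begin{equation}
\label{eq:pres}
\frac{l_i}{b_i} \cdot D_p \ = \ h \quad (p \in F_i),
\qquad\qquad
\sum_{p \in F_i} D_p \ = \ 0,
\qquad\qquad
i = 0, \ldots, r.
\end{equation}
Choose $M_i \in \GL(n_i,\ZZ)$ with the primitive vector
$l_i/\fl_i$ as its first row.
Take the entries of the columns $M_iD_p$ as new generators,
and call the first entry $x_p$.
The relations become $\mu_ix_p = h$ and
$\sum_{p \in F_i} M_iD_p = 0$.
So $h$ and the first entries give the group~$G$.
Each of the other $n_i-1$ entries gives $|F_i|$ generators
whose only relation is that their sum vanishes,
and thus a direct factor $\ZZ^{|F_i|-1}$.
\end{proof}

\begin{lemma}
\label{lem:genus}
The curve $C$ has genus zero if and only if
$(b_0, \ldots, b_r)$ is, up to order,
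$(c,c,1,\ldots,1)$ with $c \ge 1$ or $(2,2,2,1,\ldots,1)$.
In the first case $\delta = c$, and in the second $\delta = 4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geom}~(ii) and the Hurwitz
formula~\cite[Cor.~IV.2.4]{Ha}, the genus $g$ of~$C$ satisfies
\begin{equation}
\label{eq:hurwitz}
2-2g
\ = \
\delta \Bigl( 2 - \sum_{i=0}^r \bigl(1 - b_i^{-1}\bigr) \Bigr).
\end{equation}
For the listed tuples, the right hand side is $2\delta/c$
and $\delta/2$, respectively.
It is positive, which forces $g=0$ and gives the value of $\delta$.

Conversely, let $g=0$ and order the $b_i$ decreasingly.
Then~\eqref{eq:hurwitz} yields $b_i = 1$ for $i \ge 3$ and
$b_0^{-1} + b_1^{-1} + b_2^{-1} > 1$.
So $(b_0,b_1,b_2)$ is one of
$$
(5,3,2), \quad (4,3,2), \quad (3,3,2), \quad (x,2,2), \quad (x,y,1).
$$
Each entry divides the least common multiple of the other two.
This rules out the first three triples and forces $x=2$ in the
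fourth and $x=y$ in the fifth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions on the $\fl_i$ in (i), (ii) and~(iii) say
precisely that $(b_0, \ldots, b_r)$ equals
$$
(1,\ldots,1),
\qquad
(c,c,1,\ldots,1) \text{ with } c>1,
\qquad
(2,2,2,1,\ldots,1),
$$
respectively.
Since $X$ is adjusted and $\gcd(b_i,b_k) = \gcd(\fl_i,\fl_k)$,
no other ordering of these tuples can occur.
So Lemma~\ref{lem:genus} and Proposition~\ref{prop:pres}
give~(iv).
In the three cases above, the lemma yields
$|F_i| = \delta/b_i = c(i)$, and hence
$\Cl(X) \cong G \times \ZZ^{\tilde n}$.
We have to identify $G$.

Consider $(c,c,1,\ldots,1)$, allowing $c=1$.
Then $F_0$ is a single point $p$, so $x_p = 0$ and $h = 0$.
Likewise, the generator belonging to $F_1$ is zero.
Each $i \ge 2$ contributes $c$ generators with the relations
$\fl_ix_p = 0$ and $\sum x_p = 0$, that is, a factor
$(\ZZ/\fl_i\ZZ)^{c-1}$.
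This proves~(ii) and the ``if'' part of~(i).

Consider $(2,2,2,1,\ldots,1)$.
For $i \le 2$, the two generators belonging to $F_i$ are
negatives of each other, say $\pm x_i$, and the remaining
relations for these $i$ amount to
$$
\mu_0x_0 \ = \ \mu_1x_1 \ = \ \mu_2x_2 \ = \ h,
\qquad\qquad
2h \ = \ 0.
$$
Let $G_0$ be the group presented in this way and set
$\mu := \mu_0\mu_1\mu_2$.
The quotient $G_0/\ZZ h$ has order $\mu$, so $|G_0| \le 2\mu$.
The homomorphism
$$
G_0 \ \to \ \ZZ/2\mu\ZZ,
\qquad
x_i \ \mapsto \ \mu/\mu_i,
\qquad
h \ \mapsto \ \mu
$$
is surjective, because the numbers $\mu_i = \fl_i/2$, $i \le 2$,
are pairwise coprime.
Thus $G_0$ is cyclic of order $2\mu = \fl_0\fl_1\fl_2/4$.
For $i \ge 3$, the number $\mu_i = \fl_i$ is odd and $|F_i| = 4$.
As $2h=0$, the substitution $x_p' := x_p - h$ turns the
relations for $F_i$ into $\fl_ix_p' = 0$ and $\sum x_p' = 0$.
So $G$ is the product of $G_0$ and the groups
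$(\ZZ/\fl_i\ZZ)^3$, $i \ge 3$, which proves~(iii).

For the ``only if'' part of~(i), note that $\Cl(X) \ne 0$
in Cases~(iii) and~(iv).
The same holds in Case~(ii), since $n_2l_{21} > 1$ implies
$\fl_2 > 1$ or $n_2 > 1$, and the latter gives $\tilde n > 0$.
\end{proof}

\section{Applications}
\label{sec:app}

We draw two further consequences from Lemma~\ref{lem:geom}.
The first is the rationality criterion~\cite[Cor.~5.8]{ArBrHaWr},
which served as an input in~\cite{Wr}.
The second extends Proposition~\ref{prop:pres} to arbitrary genus.

\begin{corollary}
An adjusted trinomial variety $X$ is rational if and only if the
$\fl_i$ satisfy one of the conditions in
Theorem~\ref{thm:main}~(i), (ii) or~(iii).
\end{corollary}

\begin{proof}
These conditions mean $C \cong \PP^1$.
By Lemma~\ref{lem:geom}~(i), the variety $X$ is birational to the
product of $C$ and an affine space.
By L\"uroth's theorem, this product is rational if and only if $C$ is.
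\end{proof}

The group $N/N'$ is the quotient of
$\ZZ/\fl_0\ZZ \times \dots \times \ZZ/\fl_r\ZZ$
by the subgroup generated by $(1,\ldots,1)$. Therefore
$$
\delta \ = \ \frac{\fl_0 \cdots \fl_r}{\lcm(\fl_0, \ldots, \fl_r)}.
$$
Together with $|F_i| = \delta/b_i$ and~\eqref{eq:hurwitz},
this expresses the genus $g$ of $C$ and the data $G$ and $\rho$
of Proposition~\ref{prop:pres} in terms of the exponents.

\begin{corollary}
\label{cor:all}
For every trinomial variety $X$, the group $G$ is finite and
there is an isomorphism of abstract groups
$$
\Cl(X) \ \cong \ (\RR/\ZZ)^{2g} \times G \times \ZZ^{\rho}.
$$
\end{corollary}

\begin{proof}
The relations of $G$ imply $|F_0|h = 0$ and $\mu_ix_p = h$,
so $G$ is finite.

Let $E$ be the group of divisors on $X'$ generated by the $D_{j,p}$
and the fibers $\pi^*p$, $p \in C^\circ$.
It maps onto $\Cl(X')$ by Remark~\ref{rem:loc} and
Lemma~\ref{lem:geom}.
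A rational function with divisor in $E$ is a unit on
$C_1 \times (\CC^*)^{n-r}$ for some non-empty open
$C_1 \subseteq C^\circ$.
Hence it is a Laurent monomial times a rational function on $C$.
Let $J$ be the image of $\pi^* \colon \Cl^0(C) \to \Cl(X')$,
where $\Cl^0(C) \cong (\RR/\ZZ)^{2g}$ is the Jacobian of $C$.
Then $\Cl(X')/J$ is the quotient of $E$ by the $\div(T_{ij})$
and all differences $\pi^*p - \pi^*p'$ with $p,p' \in C$.
So it has the presentation~\eqref{eq:pres} and is isomorphic
to $G \times \ZZ^\rho$.
Being divisible, $J$ is a direct factor of $\Cl(X')$.

It remains to determine $J$.
A class in the kernel of $\Cl^0(C) \to J$ has a representative $B$
such that $\pi^*B$ is the divisor of a Laurent monomial.
By Lemma~\ref{lem:geom}~(iii), $B$ is then an integral
combination of the reduced divisors $F_0, \ldots, F_r$.
Since $b_iF_i = q^*p_i$, a positive multiple of $B$ is the pullback
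of a divisor of degree zero on $L$ and thus principal.
So the kernel is a finitely generated torsion group, hence finite,
and $J \cong (\RR/\ZZ)^{2g}$.
\end{proof}

\begin{example}
For $X = \V(T_{01}^3T_{02}^6 + T_{11}^3 + T_{21}^3) \subseteq \CC^4$,
we have $\delta = 9$ and $b_i = |F_i| = 3$, $\mu_i = 1$ for all $i$.
Hence $g = 1$, $\rho = 2$, and $G$ is generated by $h$ with the
relation $3h=0$. Corollary~\ref{cor:all} gives
$\Cl(X) \cong (\RR/\ZZ)^2 \times \ZZ/3\ZZ \times \ZZ^2$.
\end{example}

\end{document}
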